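\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\no}{\varnothing}
\begin{document}
\title{Maximal connected $k$-subgroups of non-maximal rank in exceptional algebraic $k$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $k$ be any field of characteristic $0$ and let $G$ be an absolutely simple $k$-group of exceptional type. Sercombe listed the possible Tits indices of the isotropic maximal connected reductive $k$-subgroups of maximal rank in $G$. We treat the maximal connected $k$-subgroups $H$ of smaller rank. We show that they fall into $24$ types, and we classify them up to $k$-automorphisms of $G$, whether or not they are isotropic. For isotropic $H$ we determine exactly which pairs of indices of $H$ and $G$ occur. Finally, we show that every isotropic $G$ has an isotropic subgroup of this kind, apart from three families of $k$-rank $1$, which have none.
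\end{abstract}

\section*{Introduction}

Dynkin \cite{D} found the maximal connected subgroups of the exceptional groups over an algebraically closed field of characteristic $0$, and Liebeck and Seitz \cite{LS} completed the corresponding work in all characteristics. Over a general field $k$ two further problems arise. A subgroup may be maximal over $k$ without being maximal over the algebraic closure. One also has to decide which forms of the subgroup lie in which forms of the ambient group.

Sercombe \cite{S} studied both problems for reductive subgroups of maximal rank. He attached to such a subgroup an embedding of Tits indices, and tabulated the candidates for the isotropic maximal embeddings in exceptional type. The classical types are treated in \cite{GSV}. The method identifies the character spaces of the two groups, so it does not apply when their ranks differ.

For subgroups of smaller rank, the answer is known over $\R$ \cite{K,FG}. Over a general field the best understood cases are the dual pairs behind Tits' construction of exceptional Lie algebras \cite{T2,LoS}, and $F_4\subset E_6$ \cite{GP}. The subgroup $A_1G_2G_2\subset E_8$ is closely tied to Rost's description of $14$-dimensional quadratic forms \cite{R}. Several rows of our tables recover parts of this work. We know of no earlier treatment of all the types.

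Throughout, $k$ is a field of characteristic $0$ with algebraic closure $K$ and absolute Galois group $\Gamma$, and $G$ is an adjoint absolutely simple $k$-group of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$. A subgroup is \emph{maximal connected} if it is maximal among the proper connected $k$-subgroups of $G$.

Table \ref{types} in the Appendix lists $24$ isomorphism classes of pairs $H\subset G$ over $K$, which we call \emph{types}. Three of them are starred: $D_4\subset E_7$, $A_1G_2G_2\subset E_8$ and $A_1^{40}\subset E_8$. Here a superscript on $A_1$ denotes the Dynkin index.

\begin{defn}
A \emph{datum} of a given type is an adjoint semisimple $k$-group $H$ with the root system of that type, together with the following:

$(a)$ for $A_1A_1\subset E_7$, a $\Gamma$-invariant ordering of the two factors;

$(b)$ for $F_4\subset E_6$ and $C_4\subset E_6$, a quadratic \'etale $k$-algebra;

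$(c)$ for $D_4\subset E_7$, a quartic \'etale $k$-algebra, and an isomorphism from its cubic resolvent to the cubic algebra defined by the three end nodes of the Dynkin diagram of $H$;

$(d)$ for $A_1^{40}\subset E_8$, a quintic \'etale $k$-algebra.
\end{defn}

In \S\ref{geom} we attach a datum to each pair $H\subset G$ of one of these types. Our first result makes no assumption of isotropy.

\begin{thm}\label{one}
$(i)$ A connected $k$-subgroup $H$ of $G$ is maximal connected of non-maximal rank if and only if its type is in Table \ref{types} and, for a starred type, the following holds:
\begin{itemize}
\item for $D_4$, the group $H$ is trialitarian;
\item for $A_1G_2G_2$, the two factors $G_2$ are interchanged by $\Gamma$;
\item for $A_1^{40}$, the quintic algebra has Galois group $\Alt_5$ or $\Sym_5$.
\end{itemize}
$(ii)$ Every datum comes from a pair $H\subset G$ over $k$, which is unique up to isomorphism. In particular, two subgroups of $G$ of the same type are conjugate under $\Aut(G)(k)$ if and only if their data are isomorphic.
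\end{thm}

Note that $\Aut(G)=G$ except in type $E_6$.

The index of $G$ is determined by the type of $G$, inner or outer, and the type of its semisimple anisotropic kernel $G_a$. We write $G_a=\no$ when $G$ is quasisplit.

\begin{thm}\label{two}
Let $H$ be an isotropic maximal connected subgroup of non-maximal rank in $G$.

$(i)$ If the type of $G$ and the index of $H$ appear in a row of Table \ref{indices}, then $G_a$ has one of the types in that row. Otherwise $G$ is quasisplit.

$(ii)$ In each row, every index of $H$ occurs with every listed type of $G_a$ over some field of characteristic $0$.
\end{thm}

We then fix $G$ and ask whether it has such a subgroup at all.

\begin{thm}\label{three}
Let $G$ be isotropic. Then $G$ has an isotropic maximal connected subgroup of non-maximal rank if and only if it is none of the following:
\begin{itemize}
\item of type $E_8$, with $G_a$ of type $E_7$;
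\item of type $E_7$, with $G_a$ of type $D_6$;
\item of type ${}^2E_6$, with $G_a$ of type $A_5$ and with non-split Tits algebra.
\end{itemize}
\end{thm}

The third condition in Theorem \ref{one}$(i)$ cannot hold over a real or $p$-adic field. Over other fields it has the following effect.

\begin{cor}\label{corr}
The split group of type $E_8$ over a number field has infinitely many conjugacy classes of maximal connected subgroups isomorphic to the split group $\PGL_2$.
\end{cor}

To illustrate Theorem \ref{two}, let $H=G_2F_4\subset E_8$, with the first factor anisotropic and the second of $k$-rank $1$. The factors are given by anisotropic $3$-fold Pfister forms $\varphi_1$ and $\varphi_2$. Then $G_a$ is isogenous to the anisotropic kernel of $\SO(\varphi_1'\perp-\varphi_2')$, where a prime denotes the pure part. It has type $D_7$, $D_6$, $D_4$ or $\no$, and all four occur.

We state the limits of these results. They do not solve the anisotropic classification problem of \cite{S}, which concerns subgroups of maximal rank. For anisotropic $H$ of smaller rank, Theorem \ref{one} shows that the datum determines $G$, but we do not compute the index of $G$. We do not treat positive characteristic.

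\section{Preliminaries}

\subsection{Indices of exceptional groups}\label{ind}

By Table II of \cite{T1}, the non-trivial anisotropic kernels of isotropic groups are as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
G_2&\text{none}&{}^2E_6&A_3,\ 2A_2,\ D_4,\ A_5\\
F_4&B_3&E_7&3A_1,\ D_4,\ D_4A_1,\ D_5A_1,\ D_6,\ E_6\\
{}^1E_6&2A_2,\ D_4&E_8&D_4,\ D_6,\ D_7,\ E_6,\ E_7
\end{array}
\]
If $S$ is a split torus of $G$, then $G$ and the Levi subgroup $L=C_G(S)$ have the same anisotropic kernel. We say that $L$ is \emph{of type $A$} if all its simple factors are. The other proper Levi subgroups of $E_7$, with their numbers of roots, are
\[
D_4\ (24),\quad D_4A_1\ (26),\quad D_5\ (40),\quad D_5A_1\ (42),\quad D_6\ (60),\quad E_6\ (72).
\]
In $E_8$ there are also $D_4A_2$ $(30)$, $D_5A_2$ $(46)$, $E_6A_1$ $(74)$, $D_7$ $(84)$ and $E_7$ $(126)$.

In type $E_6$, let $E=k[x]/(x^2-d)$ be the quadratic algebra defined by the action of $\Gamma$ on the Dynkin diagram. Let $t(G)$ be the class of the Tits algebra of the $27$-dimensional module, over $E$. In type $E_7$, define $t(G)$ using the $56$-dimensional module. We use two consequences of \cite{T3}. First, $t(G)\ne0$ if $G_a$ is $2A_2$ or $3A_1$, and $t(G)=0$ if $G_a$ is $\no$ or $D_4$. Second, $t(G)$ is the Tits class of any Galois-stable constituent of multiplicity one in the restriction of the module to a semisimple $k$-subgroup. The list of kernels now gives the following.

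\begin{Lemma}\label{typeA}
Suppose that $L$ is of type $A$. If $G$ has type $E_8$, then $G$ is split. If $G$ has type $E_7$, then $G_a=3A_1$ when $t(G)\ne0$, and $G$ is split when $t(G)=0$.
\end{Lemma}

\subsection{Subgroups over $K$}\label{geom}

We use three classification results over $K$.

\textbf{(C1)} Up to $\Aut(G)$, the maximal connected subgroups of non-maximal rank are the unstarred entries of Table \ref{types} \cite{D}. For these, $N_G(H)/H$ has order $2$ in the types $A_2$ and $A_1A_2$, and is trivial otherwise. The starred entries have normalisers $(2^2\times D_4).\Sym_3$, $(A_1G_2G_2).2$ and $A_1\times\Sym_5$. In the first of these, $\Sym_3$ acts faithfully on $2^2$ and on the diagram of $D_4$, and $2^2$ acts on the three $35$-dimensional summands of $\mathrm{Lie}(G)$ by its three non-trivial characters. All the groups $H$ are adjoint. See \cite{LS} for these facts, and \cite{D,LS} for the modules in the table.

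\textbf{(C2)} Let $F\ne1$ be a finite subgroup of $G$ such that $C_G(F)^\circ$ lies in no proper parabolic subgroup. These are tabulated in \cite{LT}. If $F$ is elementary abelian, then $C_G(F)^\circ$ has maximal rank or is the subgroup $D_4\subset E_7$. If $F$ is not solvable, then $C_G(F)^\circ$ is $A_1^{40}\subset E_8$.

\textbf{(C3)} Subgroups of type $A_1$ correspond to non-zero nilpotent classes. Their labelled diagrams and centralisers are in \cite[\S13.1]{C}. The centraliser in $G$ is trivial exactly for the regular classes and for $E_6(a_1)$, $E_7(a_1)$, $E_7(a_2)$, $E_8(a_1)$ and $E_8(a_2)$. The two such subgroups of $E_6$ lie in $F_4$ and in $C_4$, and $E_7(a_2)$ is principal in $A_1F_4$. The others are the maximal subgroups of type $A_1$.

\begin{Lemma}\label{norm}
Let $H\subset G$ be in Table \ref{types} and put $N=N_{\Aut(G)}(H)$. Then $N\to\Aut(H)$ is an isomorphism, with the following exceptions.
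\begin{itemize}
\item For $A_1A_1$ we have $N=H$.
\item For $F_4$ and $C_4$ we have $N=H\times\mathbb Z/2$, where $\mathbb Z/2$ is generated by an outer automorphism of $G$.
\item For $D_4$ we have $N=\Aut(H)\times_{\Sym_3}\Sym_4$.
\item For $A_1^{40}$ we have $N=H\times\Sym_5$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $H$ be unstarred. Its centraliser is finite, and $H$ is the connected fixed group of any non-trivial element of that centraliser. Such an element is outer, since $H$ does not have maximal rank. So it is an outer involution of $E_6$, and this happens exactly for $F_4$ and $C_4$. In type $A_2G_2$, the involution fixing a subgroup $F_4\supset G_2$ normalises $H=N_G(G_2)^\circ$. It supplies the outer automorphism of $H$. The other unstarred cases follow from (C1).

An element centralising $A_1G_2G_2$ lies in $N_G(G_2)=G_2F_4$. It then lies in $F_4$ and centralises $A_1G_2$, so it is trivial. For $D_4$, the group $N/H$ is an extension of $\Sym_3$ by its faithful module $2^2$. Hence $N/H\cong\Sym_4$, and $N$ is the stated fibre product.
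\end{proof}

Now let the pair be defined over $k$. Its \emph{datum} is $H$ with the following structure. In case $(a)$ the factors are ordered by their Dynkin indices, which are $15$ and $24$. In case $(b)$ we take $E$. In case $(c)$ we take the $\Gamma$-set of the four Sylow $3$-subgroups of $N/H$. Its resolvent is identified, through the involutions in $2^2$ and the $35$-dimensional summands, with the set of end nodes. In case $(d)$ we take the $\Gamma$-set of the five subgroups $\Sym_4$ of $C_G(H)$.

\subsection{Orthogonal groups}

We write $\varphi=\langle1\rangle\perp\varphi'$ for an anisotropic $3$-fold Pfister form, and $n=\langle1\rangle\perp n'$ for the norm form of a quaternion division algebra. An anisotropic $G_2$ preserves a form $\varphi'$ on its $7$-dimensional module. So does the kernel $B_3$ of a group $F_4$ of $k$-rank $1$. An anisotropic $A_1$ preserves a form $n'$ on its $3$-dimensional module.

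\begin{Lemma}\label{form}
Let $M$ be a $k$-group of type $D_m$, $m\ge3$, with a $\Gamma$-stable natural module $U$. Suppose that, under a semisimple $k$-subgroup, $U$ is a sum of two non-isomorphic irreducible modules of odd dimension. Suppose that these are defined over $k$, with invariant forms $q_1$ and $q_2$. Then $M$ is isogenous to $\SO(q_1\perp cq_2)$, where the square class of $c$ is determined by the discriminant of $M$.
\end{Lemma}

\begin{proof}
The central simple algebra attached to $U$ has exponent at most $2$. The projection onto either summand is a $k$-rational idempotent of odd rank, so the algebra is split. Thus $M$ is isogenous to $\SO(q)$ for a form $q$. By Schur's lemma, $q$ is similar to $q_1\perp cq_2$. The discriminant determines $c$ because $\dim q_2$ is odd.
\end{proof}

\section{Proof of Theorem \ref{one}}

\subsection{Proof of Theorem \ref{one}$(i)$}

Let $H$ be maximal connected of non-maximal rank. We use repeatedly the following observation.

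$(*)$ A proper connected $\Gamma$-stable subgroup of $G_K$ that contains $H$ is equal to $H$. In particular, $H\supseteq C_G(X)^\circ$ for every non-trivial connected $\Gamma$-stable normal subgroup $X$ of $H$.

Parabolic subgroups have maximal rank, so $H$ is reductive by \cite{BT}. Centralisers of tori have maximal rank, so $H$ is semisimple. By $(*)$, the group $C=C_G(H)$ is finite. Hence $H$ lies in no proper parabolic subgroup of $G_K$.

Suppose that $C\ne1$. Take $F=C$ if $C$ is not solvable. Otherwise take for $F$ a non-trivial characteristic elementary abelian subgroup of $C$. Then $H=C_G(F)^\circ$ by $(*)$, and (C2) shows that $H$ has type $A_1^{40}$ or $D_4$. If $C=1$ and an outer automorphism centralises $H$, then that automorphism is a $\Gamma$-invariant involution, and $H$ is $F_4$ or $C_4$. The remaining case is the following.

\begin{Lemma}\label{triv}
If $C_{\Aut(G)}(H)=1$, then $H$ is maximal connected over $K$ or has type $A_1G_2G_2$.
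\end{Lemma}

\begin{proof}
Suppose that $H\subsetneq M$, with $M$ maximal connected over $K$. Then $M$ is reductive with trivial centre, so it is unstarred in Table \ref{types}. By Lemma \ref{norm}, the projection of $H$ to each simple factor $M_i$ has trivial centraliser in $\Aut(M_i)$.

By \cite{D}, each projection is therefore either $M_i$ or one of the following.
\begin{itemize}
\item For $M_i=B_2$ or $G_2$: the principal $A_1$.
\item For $M_i=C_3$: the principal $A_1^{35}$, or the tensor product $A_1^8A_1^3$.
\item For $M_i=F_4$: the principal $A_1^{156}$, or $A_1^8G_2$, or $A_1^8A_1^{28}$.
\end{itemize}
No proper subgroup arises for $A_1$. None arises for $A_2$ either, because $\SO_3$ is fixed by an outer involution.

If $H$ is simple over $K$, this list shows that it has type $A_1$. By (C3) it has class $E_7(a_2)$, and it is principal in every subgroup $A_1F_4$ containing it. Principal subgroups of $A_1F_4$ are conjugate, so any two such overgroups are conjugate under $N_G(H)=H$. There is therefore only one. It is $\Gamma$-stable, contrary to $(*)$.

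So $H$ is not simple. Let $P$ be the product of its projections. Then $P$ has two or three simple factors, and $H$ maps onto each of them. Note that $\Gamma$ preserves the type and the Dynkin index of each simple factor of $H$.

Suppose that $P$ has two factors. Then $H=P=H_1H_2$ with $H_i\subseteq M_i$. If both factors have type $A_1$, their indices are $(8,28)$, $(7,56)$, $(3,156)$, $(28,35)$ or $(28,156)$. So in all cases each factor is $\Gamma$-stable. Then $(*)$ gives $H\supseteq M_1M_2$, a contradiction.

Suppose that $P$ has three factors. Then $P=A_1^8A_1^3X$ in $E_7$ or $P=A_1^8XX'$ in $E_8$. Here each of $X$, $X'$ is a subgroup $G_2$ or its principal subgroup $A_1^{28}$, and these groups $G_2$ centralise $A_1^8$.

If $H\ne P$, then $H$ is the product of one factor $Z$ of $P$ and a diagonal subgroup of the other two. When both of these have type $A_1$, their indices are $(8,31)$, $(8,56)$, $(3,36)$, $(28,11)$ or $(28,36)$. So $Z$ is $\Gamma$-stable, and $(*)$ gives $H\supseteq P$, a contradiction.

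Hence $H=P$. Applying $(*)$ to $A_1^8$ shows that $X$ and $X'$ have type $G_2$. In $E_8$ this gives $A_1G_2G_2$. In $E_7$, one factor of $H$ is a factor of $M$ and is $\Gamma$-stable, so $(*)$ gives the contradiction $H=M$.
\end{proof}

Thus the type of $H$ is in Table \ref{types}. Subgroups of the unstarred types are clearly maximal connected. It remains to decide when those of the starred types are.

\emph{Type $D_4$.} If $H$ is trialitarian, then $\mathrm{Lie}(G)/\mathrm{Lie}(H)$ is irreducible over $k$, so $H$ is maximal connected. Otherwise some involution in $2^2$ is $k$-rational, and its centraliser has dimension $63$.

\emph{Type $A_1G_2G_2$.} If a factor $G_2$ is $\Gamma$-stable, then so is its normaliser $G_2F_4$. Conversely, let $M\supsetneq H$ be maximal connected over $k$. Since $C_G(H)=1$, the group $M$ has non-maximal rank, so it has type $G_2F_4$ by dimension. As $F_4$ does not contain $G_2G_2$, one factor $G_2$ of $H$ projects non-trivially to the factor $G_2$ of $M$. Only one can do so, and it is therefore $\Gamma$-stable.

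\emph{Type $A_1^{40}$.} The group $\Gamma$ acts on $C=\Sym_5$ through conjugation by the Galois group $\Pi$ of the quintic algebra. If $\Pi\not\supseteq\Alt_5$, then $\Pi$ is solvable and normalises a non-trivial elementary abelian subgroup $F$ of $C$. By (C2), $C_G(F)^\circ$ has maximal rank, so $H$ is not maximal connected.

Now let $\Pi\supseteq\Alt_5$, and suppose that $M\supsetneq H$ is maximal connected over $k$. Every non-trivial $\Gamma$-stable subgroup of $C$ contains $\Alt_5$. So $Z(M)=1$, and $M$ has type $B_2$, $A_1A_2$, $G_2F_4$ or $A_1G_2G_2$. In each simple factor of these groups, a finite centraliser of a subgroup $A_1$ is solvable \cite[\S13.1]{C}. Hence $C\cap N_G(M)$ is solvable, and so trivial. The list of projections in the proof of Lemma \ref{triv} now applies. It excludes $A_1A_2$, and gives Dynkin index $120$, $184$ or $64$ for $H$ in the other three cases. None of these is $40$. \qed

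\subsection{Proof of Theorem \ref{one}$(ii)$}

Fix a type. Over $K$ all pairs of this type are isomorphic, and so are all data. Lemma \ref{norm} says that the automorphism group of a pair maps isomorphically onto that of its datum. Hence every $K$-isomorphism between the data of two pairs lifts to a unique isomorphism of the pairs. If the first is defined over $k$, then so is the lift, by uniqueness. This proves the uniqueness assertion.

Let $D$ be a datum over $k$. Over some finite Galois extension $k'$, choose a pair $\mathcal P$ and an isomorphism of its datum with $D_{k'}$. Each Galois conjugate ${}^\sigma\mathcal P$ has the same type, since types are distinguished by root systems and Dynkin indices. The canonical isomorphisms ${}^\sigma D_{k'}\to D_{k'}$ lift uniquely to isomorphisms ${}^\sigma\mathcal P\to\mathcal P$. By uniqueness these satisfy the cocycle condition. Galois descent gives a pair over $k$ with datum $D$. \qed

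\section{Proof of Theorem \ref{two}$(i)$}\label{nec}

Let $S$ be a maximal split torus of $H$ and let $L=C_G(S)$. Its Lie algebra $\fl$ is the zero weight space of $S$, which we compute from Table \ref{types}. We denote modules by their dimensions, and write $V\mapsto V^S$.

For a maximal torus we have $7\mapsto1$, $27\mapsto3$, $64\mapsto4$ in $G_2$, and $26\mapsto2$ in $F_4$, $14\mapsto2$ in $C_3$, $42\mapsto2$ in $C_4$. In an isotropic $A_2$, the highest coroot may be taken to be split. Its zero weight spaces on $8,10,27,35,125$ have dimensions $2,2,5,5,13$. For a maximal torus these are $2,1,3,2,5$. For the groups of $k$-rank $1$ we have, as modules for the anisotropic kernel,
\[
F_4:\ 52\mapsto1+21,\quad 26\mapsto1+7;\qquad C_3:\ 21\mapsto1+3+3',\quad 14\mapsto1+3.
\]
When $L$ has a factor $D_m$, we find its natural module $U$ by comparing $\wedge^2U$ with $\fl$.

If $H$ has type $A_1$, then it is split. By (C3), $L$ has at most $4$ roots, or else $H=A_1^{40}$ and $L$ has type $A_4A_3$. In all cases $G$ is split. We consider the other types in turn.

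\subsection{$G$ of type $F_4$}

Here $H=A_1G_2$. If $G_2$ is split, then $G$ has $k$-rank at least $2$ and is split. Otherwise $\fl=1+14+7$. So $L'$ is isogenous to $\SO(\varphi')$, which is anisotropic. This is row 1.

\subsection{$G$ of type $E_6$}

If $H$ is quasisplit, then $\dim L\le12$, so $G$ is quasisplit. This covers the types $A_2$ and $G_2$. Any Levi factor $D_4$ or $A_3=D_3$ below has discriminant $d$.

Let $H=F_4$ have $k$-rank $1$, or let $H=A_2G_2$ with $G_2$ anisotropic. Then $\fl$ is $1+1+7+21$ or $1+1+7+7+14$. So $L'=D_4$ and $U=7+1$. Lemma \ref{form} gives the form $\varphi'\perp\langle d\rangle$. It is anisotropic when $d=1$, and always has Witt index at most $1$. By Lemma \ref{norm}, the factor $A_2$ is of inner type exactly when $G$ is. We obtain rows 2 and 3.

Let $H=A_2G_2$ with $G_2$ split and $A_2$ anisotropic. Then $\fl=1+1+8+8$, so $L'=2A_2$. In the inner case $t(G)\ne0$. This gives rows 4 and 5.

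Let $H=C_4$, defined by an algebra $\mathcal A$ of degree $8$ with symplectic involution. Then $t(G)=0$, and $42=\wedge^48-\wedge^28$. There are three non-split isotropic indices.

\begin{itemize}
\item Let $\mathcal A$ have index $2$ and $H$ have $k$-rank $2$. Then $\fl=1+1+1+3+3'+3\otimes3'$, so $L'=D_3$ and $U=3+3'$. The form is $n'\otimes\langle1,-d\rangle$. If $G$ is inner it is split. Otherwise we obtain row 6.

\item Let $\mathcal A$ have index $2$ and $H$ have $k$-rank $1$. The kernel of $H$ is isogenous to $\SO(n')\times\SO(q_5)$, where $q_5=\langle1\rangle\perp en$ for some $e\in k^\times$. Here $\fl=1+1+3+10+3\otimes5$, so $L'=D_4$ and $U=3+5$. The form is $n'\perp dq_5$. For $d=1$ this is the Pfister form $n\perp en$, which is anisotropic because its neighbour $q_5$ is. We obtain rows 7 and 8.

\item Let $\mathcal A=M_2(B)$, with $B$ a biquaternion division algebra. Then $\fl=1+15+20$, so $L'=A_5$. The kernel $\SL_1(B)$ acts on the natural module through $\SO(q_B)$, where $q_B$ is an Albert form of $B$. Since $t(G)=0$, we have $G_a\ne2A_2$. So $G$ is split in the inner case. In the outer case, Schur's lemma shows that $L'$ is isogenous to $\SU(h)$, where $h$ is the hermitian extension of $q_B$ to $E$. This is row 9.
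\end{itemize}

\subsection{$G$ of type $E_7$}

A Levi subgroup with $42$ roots has type $A_6$ or $D_5A_1$. The highest weight of its central torus on $\mathrm{Lie}(G)$ has multiplicity $7$ in the first case and $10$ in the second.

We first collect the cases in which $L$ is of type $A$.
\begin{itemize}
\item For $A_2$ we have $\dim L\le15$.
\item For $A_1F_4$ with $F_4$ split, $\dim L\le13$.
\item For $G_2C_3$ with $G_2$ split, $L$ lies in a Levi subgroup with $30$ roots.
\item For $A_1G_2$, a maximal torus of $G_2$ has centraliser of dimension $19$. A maximal torus of $A_1$ has centraliser of dimension $49$ and highest weight of multiplicity $7$.
\item For $A_1A_1$, the torus of the second factor has centraliser of dimension $27$. That of the first has a centraliser with $26$ roots, and its weights are $0,\pm1,\pm2,\pm3$. This excludes $D_4A_1$, for which the highest weight would be at least $4$.
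\item For a quasisplit trialitarian $D_4$ we have $28\mapsto4$ and $35\mapsto5$, so $\dim L=19$.
\end{itemize}
By the last column of Table \ref{types}, $t(G)$ is the Tits class of the first factor $A_1$ in the types $A_1F_4$, $A_1G_2$ and $A_1A_1$. In type $G_2C_3$ it is that of $C_3$. Lemma \ref{typeA} now gives rows 13 and 14, and shows that $G$ is split in the other cases of this list.

Let $H=A_1F_4$ with $A_1$ split and $F_4$ of $k$-rank $1$, or let $H=G_2C_3$ with $G_2$ anisotropic and $C_3$ split. Then $\dim L=31$, $L'=D_4$ and $U=7+1$. The form is $\varphi$, which gives row 10.

Let $H=A_1F_4$ with $A_1$ split and $F_4=\Aut(J)$ anisotropic, where $J$ is an Albert algebra. Then $\fl=1+52+26$, so $L'$ has type ${}^1E_6$. By Theorem \ref{one}$(ii)$, it is isogenous to the isometry group of the norm of $J$. That group is anisotropic if $J$ is a division algebra, and has kernel $D_4$ if $J$ is reduced and not split \cite{T1,GP}. This is row 11.

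Let $H=A_1F_4$ or $G_2C_3$, with the first factor anisotropic and the second of $k$-rank $1$. Then $\dim L=49$ and the highest weight of $S$ has multiplicity $7+3$. So $L'=D_5A_1$. Since $\fl$ contains $7\otimes3$, we have $U=7+3$, and the form is $\varphi'\perp-n'$. As $t(G)\ne0$, the kernels $D_4$ and $\no$ do not occur. This is row 12.

Finally, let $H=D_4$ have $k$-rank $1$. Then $S$ is the image of the highest coroot, and its highest weight has multiplicity $1+3\cdot3$. Write $3_1,3_2,3_3$ for the adjoint modules of the three factors $A_1$ of $C_H(S)$. Write $\chi_1,\chi_2,\chi_3$ for the non-trivial characters of $2^2$. From $35=\mathrm S^28-1$ we find
\begin{equation}\label{d4}
\fl=1+\sum_i3_i+\sum_i\chi_i\otimes(1+3_i+3_{i+1}\otimes3_{i+2}),
\end{equation}
with subscripts modulo $3$. So $\dim L=49$ and $L'=D_5A_1$. Row 15 lists all the kernels contained in $D_5A_1$.

\subsection{$G$ of type $E_8$}

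Let $H=G_2F_4$. If $H$ is split, then $L$ is a torus. In the two cases of row 16, $\dim L=32$ and $L'=D_4$, with form $\varphi$. In row 17 we have $\fl=1+1+52+26$, and we argue as for row 11. If $G_2$ is anisotropic and $F_4$ has $k$-rank $1$, then $\fl=1+21+14+7+7\otimes7'$. So $L'=D_7$ and $U=7+7'$. The form is $\varphi_1'\perp-\varphi_2'$, and we obtain row 18.

Let $H=A_1G_2G_2$. If the product of the factors $G_2$ is isotropic, then it is quasisplit and $\dim L\le20$, so $G$ is split. Otherwise $S$ is a torus of $A_1$. Over $K$ this is the torus of $F_4$ with centraliser of type $B_3$. So $L'=D_7$ and $U=7+7'$ as before, and we are again in row 18.

Let $H=A_1A_2$. If $A_1$ is split, then $L$ lies in a Levi subgroup with $56$ roots, so $G$ is split. Otherwise $L$ centralises the highest coroot of $A_2$. This centraliser has dimension $54$, and hence type $D_5A_2$. We obtain row 19.

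Let $H=B_2$. In the usual coordinates, the modules $84$ and $154$ have highest weights $(3,3)$ and $(4,1)$. If $H$ is split, then $\dim L=2+4+6$ and $G$ is split. Otherwise $S$ is the first coordinate torus. Then $\dim L=4+16+34=54$, so $L'=D_5A_2$.

In this last case consider $\fl$ as a module for the kernel $\SO_3$ of $H$. Its largest constituent has dimension $9$, because the highest weight of the form $(0,m)$ is $(0,4)$. That constituent lies in the factor $D_5$. All constituents have odd dimension, so the orthogonal partition of $10$ describing $U$ has only odd parts. It follows that $U=5+5$.

The connected centraliser of $\SO_3$ in $D_5$ is therefore a $1$-dimensional $k$-torus. Its two weight spaces on $U$ are complementary maximal isotropic subspaces. They belong to different families, since $5$ is odd. The factor $D_5$ is of inner type, so $\Gamma$ cannot interchange them, and the torus is split. Its centraliser in $L$ has type $A_4A_2$. Thus $G$ is split by Lemma \ref{typeA}. \qed

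\section{Existence results}

In this section we prove Theorem \ref{two}$(ii)$, Theorem \ref{three} and Corollary \ref{corr}. The next lemma lets us enlarge the Galois action on $H$ while keeping the index of $G$. It is a form of the standard argument with versal torsors; compare \cite{DR}. A subscript $\xi$ denotes twisting by a torsor $\xi$.

\begin{Lemma}\label{generic}
Let $H\subset G$ be split semisimple $k$-groups. Let $R$ be a $k$-subgroup of $N_G(H)$ with $R/R^\circ$ constant, and let $\eta$ be an $R$-torsor over an extension of $k$. Then there is an $R$-torsor $\xi$ over an extension $F$ of $k$ such that

$(i)$ $G_\xi$ and $G_\eta$ have the same index,

$(ii)$ the homomorphism from the absolute Galois group of $F$ to $R/R^\circ$ defined by $\xi$ is surjective, and

$(iii)$ if $H_\xi$ is quasisplit, then so is $H_\eta$.
\end{Lemma}

\begin{proof}
Let $X$ be the variety of parabolic subgroups of $G$ of the type of a minimal parabolic subgroup of $G_\eta$. Let $V$ be a generically free $R$-module. Put $F=k(V\times X)^R$, and let $\xi$ be the generic fibre of the rational quotient map. Then $X_\xi(F)\ne\no$. Part $(ii)$ holds because $V\times X$ is irreducible.

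Let $Y$ be a projective $R$-variety. An $F$-point of $Y_\xi$ is an $R$-equivariant rational map $V\times X\dashrightarrow Y$. Twisting it by $\eta$ gives a rational map from $V_\eta\times X_\eta$ to $Y_\eta$. The source is smooth and has a rational point. So $Y_\eta$ has a rational point, by the Lang--Nishimura theorem. Applying this to the flag varieties of $G$ and of $H$ gives $(i)$ and $(iii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}$(ii)$]
By Theorem \ref{one}$(ii)$ we may prescribe the datum. Unless stated otherwise we work over $\C(a,b,c,e,s,t,u)$, with $n=\pf{a,b}$ and $\varphi=\pf{a,b,c}$. By Springer's theorem, the anisotropic part of a diagonal form with monomial entries is found by cancelling pairs of entries in the same square class.

If a row has only one kernel, it suffices that the index of $H$ exists over some field, which is clear. We first treat those remaining cases for which a datum can be written down directly. Examples are given in the order of the kernels in the table.

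\emph{Rows 3 and 6.} Take $d=t$ and $d=a$.

\emph{Row 5.} Over a number field, take $A_2$ to be defined by a division algebra with unitary involution. Then $t(G)\ne0$. Over $\R$, take $A_2$ compact. Then $t(G)=0$.

\emph{Row 8.} Take $d=t$, $d=a$ and $d=e$. The Witt indices are $0$, $1$ and $3$.

\emph{Row 9.} The trace form of $h$ is $\langle1,-d\rangle\otimes q_B$. For $B=(a,b)\otimes(c,e)$ and $d=t$ or $d=a$, its anisotropic part has dimension $12$ or $8$. For the division algebra $B=(a,b)\otimes(1-a,e)$ and $d=a$, it is hyperbolic.

\emph{Rows 11 and 17.} Take an Albert division algebra, and the Euclidean Albert algebra over $\R$.

\emph{Row 12.} Take $n=\pf{s,t}$, $\pf{a,t}$ and $\pf{a,b}$. The Witt indices are $0$, $1$ and $3$.

\emph{Row 14, type $A_2$.} Let $H=\mathrm{PU}(2,1)$ over $\R$. Its Cartan involution is conjugation by $g=\mathrm{diag}(1,1,-1)$, and it extends to a Cartan involution of $G$ \cite{M}. By Lemma \ref{norm} the extension is also conjugation by $g$. The traces of $g$ on $8$ and $125$ are $0$ and $5$. So a maximal compact subgroup of $G(\R)$ has dimension $69$, and $G$ is not split. Over $\C((t))$, on the other hand, $G$ is split.

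\emph{Row 18, type $G_2F_4$.} Take $\varphi_1=\varphi$, and $\varphi_2=\pf{s,t,u}$, $\pf{a,s,t}$, $\pf{a,b,t}$ and $\varphi$. The Witt indices are $0$, $1$, $3$ and $7$.

\emph{Row 19, with $A_2$ split.} Take $k=\R$ and $A_1$ compact. Here $L$ has $30$ roots and lies in a Levi subgroup of type $D_5A_2$, so $L'=D_4A_2$. Under $A_1$, the module $\fl$ has two constituents $7$ and none larger. This forces $U=5+3$. By Lemma \ref{form} the form is definite, so $G_a=D_4$. Over a $p$-adic field, both indices of $H$ in this row exist and $G$ is split.

In the remaining cases we apply Lemma \ref{generic} to a split pair. We take $R$ to be the centraliser in $N_G(H)$ of the torus $S$ that belongs to the required index. By Lemma \ref{norm}, $R$ maps onto the group of diagram automorphisms of $H$. To obtain ${}^3D_4$ in place of ${}^6D_4$, replace $R$ by the preimage of $\Alt_3$. In each case $H_\xi$ contains the split torus $S$, and it is maximal connected by Theorem \ref{one}$(i)$.

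\emph{Row 19, with $A_2$ outer.} Work over $\R$, and let $\eta$ be the $A_1$-torsor just used. Then $H_\xi$ is not quasisplit, so its factor $A_1$ is anisotropic.

\emph{Row 18, type $A_1G_2G_2$.} Work over $\C$, and let $\eta$ be the $(G_2\times G_2)$-torsor given by one of the four pairs $(\varphi_1,\varphi_2)$ above. Then $H_\xi$ is not quasisplit, so it has the required index.

\emph{Row 15.} Work over $\C$. By (\ref{d4}), the group $C_H(S)\times2^2$ acts on the factor $D_5$ of $L$ through the module $U=1+\sum_i\chi_i\otimes3_i$. It acts on the Lie algebra of the factor $A_1$ as $\chi_1+\chi_2+\chi_3$.

The group $C_H(S)$ is the image of $\mathrm{GL}_2^3$ in $\mathrm{GL}(2\otimes2\otimes2)$. So any three quaternion algebras with split tensor product come from a $C_H(S)$-torsor. Let their norms be $n_1,n_2,n_3$. Let the $2^2$-torsor be given by square classes $\lambda_1,\lambda_2,\lambda_3$ with product $1$. The twist of $L'$ is then isogenous to $\SO(q)\times\SL_1(Q)$, where
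\[
q=\langle1\rangle\perp\lambda_1n_1'\perp\lambda_2n_2'\perp\lambda_3n_3',\qquad Q=(\lambda_1,\lambda_2).
\]
The following choices give the five kernels. Here $0$ is the hyperbolic norm.
\[
\begin{array}{c|c|c|c|c}
(n_1,n_2,n_3)&(\lambda_1,\lambda_2,\lambda_3)&\dim q_{\rm an}&Q&\text{kernel}\\\hline
(n,\pf{a,c},\pf{a,bc})&(s,t,st)&10&(s,t)&D_5A_1\\
(n,n,0)&(s,t,st)&8&(s,t)&D_4A_1\\
(n,n,0)&(1,t,t)&8&\text{split}&D_4\\
(n,n,0)&(at,t,a)&4&(a,t)&3A_1\\
(n,n,0)&(1,1,1)&0&\text{split}&\no
\end{array}
\]
In each case $H_\eta$ is not quasisplit. So $H_\xi$ is trialitarian, isotropic and not quasisplit, and it has $k$-rank $1$.

\emph{Row 14, type $D_4$.} Here $S$ is regular in $H$, so $H_\xi$ is quasisplit. Take $\eta$ to be the $2^2$-torsor $(s,t,st)$, or the trivial torsor. By the preceding computation, $G_\eta$ is non-split in the first case. It is split in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
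The kernels $E_7\subset E_8$ and $D_6\subset E_7$ do not appear in Table \ref{indices}. The kernel $A_5$ appears only in row 9, where $t(G)=0$. So the three excluded families have no subgroup of the required kind.

An isotropic $G_2$ is split and contains a split principal $A_1$. For the other types, consider the following subgroups $A\subset Y\subset G_K$, with $A$ of type $A_1$.
\[
\begin{array}{c|c|c|c|c|c}
G&Y&A&\text{class}&\text{nodes labelled }0&C_G(A)^\circ\\\hline
F_4&A_1G_2&\text{first factor}&\widetilde A_2&B_3&G_2\\
E_6&A_2G_2&\text{principal in }A_2&2A_2&D_4&G_2\\
E_6&A_2G_2&\text{principal in }G_2&D_4&2A_2&A_2\\
E_7&A_1F_4&\text{first factor}&(3A_1)''&E_6&F_4\\
E_7&G_2C_3&3+3\text{ in }C_3&2A_2&D_5A_1&G_2A_1\\
E_8&G_2F_4&\text{principal in }G_2&D_4&E_6&F_4\\
E_8&A_1G_2G_2&\text{first factor}&2A_2&D_7&G_2G_2
\end{array}
\]
Each $A$ has only even weights on $\mathrm{Lie}(G)$, and the centraliser of its torus was found in \S\ref{nec}. This gives the labelled diagram, and (C3) gives the class and the centraliser.

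Suppose that $G_a$ is none of the three kernels named in the theorem. By \S\ref{ind} we can choose a row in which all nodes of $G_a$ are labelled $0$. The labelled diagram is $\Gamma$-invariant, so it defines a cocharacter of $G$ over $k$. The centraliser of this cocharacter has a dense orbit on the weight space of weight $2$, and that orbit has a $k$-point. This point and the cocharacter extend to a unique $\mathfrak{sl}_2$-triple, which is therefore $k$-rational. So we may take $A$ to be a split $k$-subgroup.

In the first six rows, the factor $Z$ of $Y$ that does not contain $A$ is the only factor of its type in $C_G(A)^\circ$. Hence $Z$ and $Y=N_G(Z)^\circ$ are defined over $k$, and $Y$ is the required subgroup. In the last row, $Y=A\,C_G(A)^\circ$ is defined over $k$ and has trivial centraliser. Any maximal connected subgroup containing it is isotropic and of non-maximal rank.

It remains to treat type ${}^2E_6$ with $G_a=A_5$ and $t(G)=0$. The algebra of degree $6$ that defines $G_a$ has class $t(G)$ \cite{T3}. So $G_a$ is isogenous to $\SU(h)$, for an anisotropic hermitian form $h$ of rank $6$ over $E$. The third exterior power of the natural module is a relative root space of $G$, so it is defined over $k$. The discriminant algebra of $h$ is therefore split, and the discriminant of $h$ is a norm from $E$ \cite[\S10]{KMRT}.

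Diagonalise $h$ and multiply one entry by a suitable norm. Then $h$ is extended from a $6$-dimensional quadratic form of trivial discriminant. This is an anisotropic Albert form $q_B$. Let $G_1$ be the group of row 9 attached to $B$ and $E$. Then $G_1$ and $G$ have the same index and the same anisotropic kernel, and the diagram symmetry of $A_5$ extends to $E_6$. By Tits' isomorphism theorem \cite[Theorem 2]{T1}, we have $G\cong G_1$. Thus $G$ contains an isotropic $C_4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corr}]
A number field has infinitely many quintic extensions with Galois group $\Sym_5$. Each of them, together with the split group $\PGL_2$, is a datum of type $A_1^{40}$. The resulting subgroup is maximal connected by Theorem \ref{one}$(i)$, and the ambient group is split by Theorem \ref{two}$(i)$. By Theorem \ref{one}$(ii)$, non-isomorphic extensions give non-conjugate subgroups.
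\end{proof}

\section*{Appendix}

In Table \ref{types}, a module for a product is written as the tuple of the dimensions of its tensor factors. The last column is filled in only where it is used.

In Table \ref{indices}, $X_{m,r}$ denotes a group of type $X_m$ and $k$-rank $r$. For $C_4$, the superscript is the index of the underlying algebra. The groups $D_{4,r}$ are of type ${}^3D_4$ or ${}^6D_4$. The symbol $\mathrm R(G_{2,0})$ denotes the Weil restriction of an anisotropic $G_2$ from a quadratic field extension.

\begin{table}[ht]\centering\small
\caption{The types of subgroups of non-maximal rank}\label{types}
\begin{tabular}{|c|l|l|l|}\hline
$G$&$H$&$\mathrm{Lie}(G)/\mathrm{Lie}(H)$&minuscule module\\\hline\hline
$G_2$&$A_1$&regular class&\\\hline
$F_4$&$A_1$&regular class&\\
&$A_1G_2$&$(5,7)$&\\\hline
$E_6$&$A_2$&$35+35^*$&\\
&$G_2$&$64$&\\
&$C_4$&$42$&$27$\\
&$F_4$&$26$&\\
&$A_2G_2$&$(8,7)$&$(3,7)+(6^*,1)$\\\hline
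$E_7$&$A_1$ (two types)&classes $E_7$, $E_7(a_1)$&\\
&$A_2$&$125$&\\
&$A_1A_1$&$(3,9)+(5,7)+(7,5)+(3,5)+(5,3)$&$(4,7)+(2,5)+(6,3)$\\
&$A_1G_2$&$(3,27)+(5,7)$&$(4,7)+(2,14)$\\
&$A_1F_4$&$(3,26)$&$(4,1)+(2,26)$\\
&$G_2C_3$&$(7,14)$&$(7,6)+(1,14')$\\
&$D_4\ (\star)$&$35+35'+35''$&\\\hline
$E_8$&$A_1$ (three types)&classes $E_8$, $E_8(a_1)$, $E_8(a_2)$&\\
&$A_1^{40}\ (\star)$&class $E_8(a_7)$&\\
&$B_2$&$84+154$&\\
&$A_1A_2$&$(7,8)+(3,27)+(5,10)+(5,10^*)$&\\
&$G_2F_4$&$(7,26)$&\\
&$A_1G_2G_2\ (\star)$&$(5,7,1)+(5,1,7)+(3,7,7)$&\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]\centering\small
\caption{Isotropic subgroups that can lie in a non-quasisplit group}\label{indices}
\begin{tabular}{|r|c|p{7.6cm}|l|}\hline
row&$G$&index of $H$&possible $G_a$\\\hline\hline
1&$F_4$&$A_{1,1}G_{2,0}$&$B_3$\\\hline
2&${}^1E_6$&$F_{4,1}$;\ \ ${}^1A_{2,2}G_{2,0}$&$D_4$\\
3&${}^2E_6$&$F_{4,1}$;\ \ ${}^2A_{2,1}G_{2,0}$&$D_4,\ A_3$\\
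4&${}^1E_6$&${}^1A_{2,0}G_{2,2}$&$2A_2$\\
5&${}^2E_6$&${}^2A_{2,0}G_{2,2}$&$2A_2,\ \no$\\
6&${}^2E_6$&$C_{4,2}^{(2)}$&$A_3,\ \no$\\
7&${}^1E_6$&$C_{4,1}^{(2)}$&$D_4$\\
8&${}^2E_6$&$C_{4,1}^{(2)}$&$D_4,\ A_3,\ \no$\\
9&${}^2E_6$&$C_{4,1}^{(4)}$&$A_5,\ A_3,\ \no$\\\hline
10&$E_7$&$A_{1,1}F_{4,1}$;\ \ $G_{2,0}C_{3,3}$&$D_4$\\
11&$E_7$&$A_{1,1}F_{4,0}$&$E_6,\ D_4$\\
12&$E_7$&$A_{1,0}F_{4,1}$;\ \ $G_{2,0}C_{3,1}$&$D_5A_1,\ D_4A_1,\ 3A_1$\\
13&$E_7$&$A_{1,0}F_{4,4}$;\ \ $G_{2,2}C_{3,1}$;\ \ $G_{2,2}C_{3,0}$;\newline $A_{1,0}G_{2,2}$;\ \ $A_{1,0}A_{1,1}$&$3A_1$\\
14&$E_7$&${}^2A_{2,1}$;\ \ $D_{4,2}$&$3A_1,\ \no$\\
15&$E_7$&$D_{4,1}$&$D_5A_1,\ D_4A_1,\ D_4,\ 3A_1,\ \no$\\\hline
16&$E_8$&$G_{2,2}F_{4,1}$;\ \ $G_{2,0}F_{4,4}$&$D_4$\\
17&$E_8$&$G_{2,2}F_{4,0}$&$E_6,\ D_4$\\
18&$E_8$&$G_{2,0}F_{4,1}$;\ \ $A_{1,1}\mathrm R(G_{2,0})$&$D_7,\ D_6,\ D_4,\ \no$\\
19&$E_8$&$A_{1,0}\,{}^1A_{2,2}$;\ \ $A_{1,0}\,{}^2A_{2,1}$&$D_4,\ \no$\\\hline
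\end{tabular}
\end{table}

\clearpage
\end{document}
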